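\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\mLT}{m_{\mathrm{LT}}}
\newcommand{\dd}{\,\mathrm d}

\title{Overhead of fountain codes: peeling decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of symbols that a fountain code must deliver before the
peeling decoder recovers a message of $k$ bits. Let $\delta$ be the permitted
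failure probability, and write $L=\log(1/\delta)$. Luby showed in 2002 that
$k+O(\sqrt k\log^2(k/\delta))$ symbols are enough.

We prove that the least possible overhead is of order $\sqrt{kL}+L\log k$,
uniformly for large $k$ and $\delta\le1/2$. The upper bound is attained by an
explicit LT code with mean degree $O(\log(k/\delta))$. The lower bound holds
for every fountain code, with no symmetry assumption.

For LT codes we also give an exact formula for the distribution of the number
of symbols needed, and we find the optimal overhead up to a factor $1+o(1)$.
It is $\beta(\delta)\sqrt k$ for fixed $\delta$, where $\beta$ is defined by a
variational problem for a Gaussian process, and it is $\kappa\sqrt{2kL}$, with
$\kappa\approx1.16$, when $L\to\infty$ and $L=o(k/\log^2k)$.
\end{abstract}

\maketitle

\section{Introduction}

A fountain code turns a message of $k$ bits into an endless stream of symbols,
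each the sum modulo 2 of an independently chosen random set of message bits.
A receiver collects symbols until it can recover the message
\cite{BLMR,Luby,Raptor}, and the number collected in excess of $k$ is the
\emph{overhead}. (Section~\ref{Smodel} has the definitions.) With Gaussian
elimination, an overhead of $\log_2(1/\delta)+O(1)$ gives failure probability
at most $\delta$. Much of the interest in fountain codes comes from the far
faster \emph{peeling} decoder, which only uses symbols that contain exactly
one unknown bit. The basic theorem is due to Luby \cite{Luby}. His robust
soliton code has mean degree $O(\log(k/\delta))$, and peeling decodes it, with
probability at least $1-\delta$, from
\begin{equation}\label{luby}
 k+O\bigl(\sqrt k\,\log^2(k/\delta)\bigr)
\end{equation}
symbols. This is an \emph{LT code}, meaning that sets of the same size are
equally likely.

In this paper we determine how small the overhead of the peeling decoder can
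be made.

The design problem has been approached from several directions. Karp, Luby and
Shokrollahi \cite{KLS} and Maneva and Shokrollahi \cite{MS} gave recursions
for the failure probability of a given LT code, and Hyyti\"a, Tirronen and
Virtamo \cite{HTV} optimized the code for very small $k$. Darling and Norris
\cite{DN} obtained fluid and diffusion limits for peeling of random
hypergraphs, and Maatouk and Shokrollahi \cite{MaSh} estimated the variance of
the \emph{ripple}, the set of bits that are ready to be decoded. Shokrollahi
\cite{Raptor} and S\o rensen, Popovski and \O stergaard \cite{SPO} designed
codes using a random walk heuristic, which suggests that the ripple should
shrink like the square root of the number of unknown bits. Our construction
agrees with that heuristic, up to a slowly varying factor. To our knowledge,
however, \eqref{luby} has remained the best proven upper bound, and no lower
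bound of comparable order was known, even for LT codes.

We show that the optimal overhead is of order
$\sqrt{k\log(1/\delta)}+\log(1/\delta)\log k$ (Theorem~\ref{Torder}), and that
the optimal expected overhead is of order $\sqrt k$ (Theorem~\ref{Tmean}).
The lower bounds apply to arbitrary distributions on sets. Hence no use of
windows, layers or spatial structure can improve these orders. The square root
lower bound persists in the presence of a precode (Theorem~\ref{Tpre}). Within
the class of LT codes, Theorems \ref{Tfixed} and \ref{Tmod} give the leading
constant.

One consequence concerns the binary erasure channel. Any code that comes
within $\gamma$ of capacity, with a fixed small error probability, has length
at least of order $\gamma^{-2}$ \cite{PPV}. Polar codes with large kernels
achieve length $O(\gamma^{-2-\alpha})$ for any $\alpha>0$ with quasi-linear
complexity \cite{FHMV,GRY}, and \eqref{luby} gives length
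$O(\gamma^{-2}\log^4(1/\gamma))$. Corollary~\ref{Cbec} gives length
$n=O(\gamma^{-2})$, with $O(n\log n)$ operations for encoding and decoding.

Our method comes from the study of the barely supercritical configuration
model by van der Hofstad, Janson and Luczak \cite{HJL}, which builds on
\cite{JL}. They drive the exploration of a graph by independent exponential
clocks, so that it can be read off from death processes. They control the
fluctuations by a maximal inequality on dyadic intervals, and they count
cycles through the rate at which the exploration meets itself. The decoding of
a good fountain code is an exploration that must stay barely supercritical
until its last step, and its wasted symbols correspond to cycles. Here the
clocks lead to an exact formula (Theorem~\ref{Texact}). They also show that,
for any code, the number of symbols not yet examined halfway through decoding
is Poisson, which is the source of the lower bound. The formula is related to
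Sellke's threshold construction of an epidemic \cite{Sellke}, and Poisson
versions of the model were used in \cite{DN,MS}.

\section{Model, assumptions and main results}\label{Smodel}

\subsection{Fountain codes}
Let $\cA$ be the family of non-empty subsets of $[k]=\{1,\dots,k\}$. We call
the elements of $[k]$ \emph{variables}. A \emph{fountain code} is a
probability measure $\mu$ on $\cA$, and its \emph{symbols} $A_1,A_2,\dots$ are
independent with law $\mu$. The receiver learns each $A_i$ and the sum of the
corresponding message bits. The values of these sums play no role below.

The peeling decoder starts with $S=\varnothing$. As long as some received
symbol $A$ has exactly one element outside $S$, it adds that element to $S$;
the element is then \emph{decoded}. Call a set \emph{closed} if no received
symbol has exactly one element outside it. The decoder can never leave a
closed set, so it stops at the smallest one, whatever choices it makes. Its
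running time is linear in the total size of the symbols. Let
\[
 T:=\inf\{m:\text{peeling with $A_1,\dots,A_m$ decodes every variable}\}.
\]
A symbol decodes at most one variable, so $T\ge k$.

The \emph{degree} of a symbol is its size. An LT code is a measure $\mu$ that
is invariant under permutations of $[k]$. It is determined by its degree
distribution $\Omega_d:=\mu\{A:|A|=d\}$.

\subsection{Basic assumptions and notation}
Throughout, $k\ge2$, $0<\delta<1$ and $L:=\log(1/\delta)$. We define
\[
 m_*(k,\delta):=\min\{m:\P(T>m)\le\delta\text{ for some fountain code}\},
\]
and $\mLT(k,\delta)$ is the same minimum over LT codes. Thus
$k\le m_*\le\mLT$.

Limits are taken as $k\to\infty$, and $c,C$ are positive absolute constants
that may change from one occurrence to the next. We write $\Po(\theta)$ for a
Poisson variable with mean $\theta$. The variables $\xi_1,\xi_2,\dots$ are
independent and exponential with mean 1, and $\Gamma_m:=\xi_1+\dots+\xi_m$.
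For $1\le j\le k$ put
\begin{equation}\label{X}
 u_j:=k-j+1,\qquad X_j:=\sum_{i\le j}\frac{\xi_i}{u_i},\qquad
 \ell_j:=\E X_j=\sum_{i\le j}\frac1{u_i},\qquad W_j:=X_j-\ell_j .
\end{equation}
Thus $X_1<\dots<X_k$ are distributed as the times of death in a population of
$k$ individuals with independent exponential lifetimes \cite{Renyi}. Note that
$\sum_j\ell_j=k$ and $j/k\le\ell_j\le1+\log(k/u_j)$.

\subsection{The largest element of a symbol}
For an LT code, let $q_j$ be the probability that the largest element of a
symbol is $j$:
\begin{equation}\label{q}
 q_j=\sum_{d=1}^k\Omega_d\,b_d(j),\qquad
 b_d(j):=\binom{j-1}{d-1}\Big/\binom kd .
\end{equation}
Then $q_1\le\dots\le q_k$ and $\sum_jq_j=1$, and the mean degree is $kq_k$.
By symmetry,
\begin{equation}\label{qsym}
 \mu\{A:A\setminus S=\{v\}\}=q_j\qquad\text{if $|S|=j-1$ and $v\notin S$}.
\end{equation}

\subsection{Main results}
Our main theorem gives the order of the optimal overhead.

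\begin{theorem}\label{Torder}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and
$0<\delta\le1/2$,
\[
 c\bigl(\sqrt{kL}+L\log k\bigr)\le m_*(k,\delta)-k\le\mLT(k,\delta)-k
 \le C\bigl(\sqrt{kL}+L\log k\bigr).
\]
The upper bound is attained by the LT code defined in \eqref{design}, whose
mean degree is at most $C\log(k/\delta)$.
\end{theorem}

\begin{theorem}\label{Tmean}
For $k\ge k_0$, every fountain code has $\E T\ge k+c\sqrt k$, and there is an
LT code with mean degree at most $C\log k$ and $\E T\le k+C\sqrt k$.
\end{theorem}

\begin{corollary}\label{Cbec}
Fix $0<p<1$ and $0<\delta\le1/2$. For all large $n$ there is a binary linear
code of length $n$ and dimension at least $(1-p)n-C\sqrt{nL}$ whose generator
matrix has at most $Cn\log n$ ones, and for which peeling fails with
probability at most $\delta$ when each position is erased independently with
probability $p$.
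\end{corollary}

The upper bounds rest on the following description of $T$.

\begin{theorem}\label{Texact}
Consider an LT code with $\Omega_1>0$, and let $R:=\max_{j\le k}X_j/q_j$.
Then $T-k$ has the mixed Poisson distribution $\Po(R-\Gamma_k)$. In particular
$\E T=\E R$, and for $m\ge k$,
\begin{equation}\label{exact}
 \P(T\le m)=\P\bigl(X_j\le q_j\Gamma_{m+1}\text{ for all }j\le k\bigr).
\end{equation}
\end{theorem}

If $\Omega_1=0$, both sides of \eqref{exact} are zero.

\begin{example}
Let $k=m=2$ and $\Omega_1=a$. Decoding needs two different singletons, or one
singleton and one pair, so $\P(T\le2)=a^2/2+2a(1-a)$. Here $q_1=a/2$ and
$q_2=1-a/2$. The vector $(X_1,X_2)/\Gamma_3$ has density 4 on
$\{0<y_1<y_2,\ y_1+y_2<1\}$, so the right-hand side of \eqref{exact} is
$4q_1q_2-2q_1^2$. Both expressions equal $2a-3a^2/2$.
\end{example}

To state the sharp results, let $B$ be a standard Brownian motion and, for
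$0\le t<1$, put $\ell(t):=-\log(1-t)$ and
\begin{equation}\label{Z}
 Z(t):=\int_0^t\frac{\mathrm dB(s)}{1-s}-\ell(t)B(1),\qquad
 \sigma(t)^2:=\Var Z(t)=\frac t{1-t}-\ell(t)^2 .
\end{equation}
Define
\begin{equation}\label{beta}
 \beta(\delta):=\inf\Bigl\{\int_0^1h(t)\dd t:\
 \P\bigl(Z(t)\le h(t)\text{ for all }t\in[0,1)\bigr)\ge1-\delta\Bigr\},
\end{equation}
where $h$ ranges over integrable Borel functions from $[0,1)$ to $\mathbb R$.

\begin{theorem}\label{Tfixed}
For every fixed $\delta\in(0,1)$ we have $0<\beta(\delta)<\infty$ and
\[
 \mLT(k,\delta)=k+\bigl(\beta(\delta)+o(1)\bigr)\sqrt k .
\]
\end{theorem}

\begin{theorem}\label{Tmod}
Suppose that $\delta=\delta_k$ satisfies $L\to\infty$ and $L=o(k/\log^2k)$.
Then
\[
 \mLT(k,\delta)=k+(\kappa+o(1))\sqrt{2kL},\qquad
 \kappa:=\int_0^1\sigma(t)\dd t\approx1.16 .
\]
\end{theorem}

\begin{remark}
The upper restriction on $L$ cannot be removed, because the term $L\log k$ in
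Theorem~\ref{Torder} takes over when $L$ is much larger than $k/\log^2k$.
Together, Theorems \ref{Tfixed} and \ref{Tmod} imply
$\beta(\delta)\sim\kappa\sqrt{2L}$ as $\delta\to0$, by a diagonal argument.
\end{remark}

\subsection{Precoded codes}\label{SSpre}
In a Raptor code \cite{Raptor}, the $k$ message bits are first extended to
$k'\ge k$ bits that satisfy $k'-k$ parity checks, and a fountain code is
applied to these. We model this by taking $[k']$ as the set of variables and
giving the decoder $k'-k$ fixed subsets of $[k']$, the \emph{checks}, which it
may use in the same way as symbols. As before, $T$ counts the random symbols
needed to decode every variable. The case $k'=k$ is the model above.

\begin{theorem}\label{Tpre}
For every $K\ge1$ there are $c_K>0$ and $k_K$ such that the following holds.
If $k\ge k_K$, $k\le k'\le Kk$ and $\log2\le L\le c_Kk$, then, for every
choice of the checks and of $\mu$,
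\[
 \P\bigl(T>k+c_K\sqrt{kL}\bigr)>\delta .
\]
\end{theorem}

\subsection{Discussion}
We mention two questions that our results leave open.

\subsubsection*{Constants without symmetry.}
We have proved Theorems \ref{Tfixed} and \ref{Tmod} for LT codes only. We do
not know whether a general fountain code can have a smaller leading constant.
We also have no closed form for $\beta(\delta)$.

\subsubsection*{Other decoders.}
The lower bounds concern peeling, and do not apply to decoders that finish
with Gaussian elimination. Moreover, $c_K\to0$ as $K\to\infty$ in our proof of
Theorem~\ref{Tpre}. It would be interesting to know whether a precode with
$k'=k(\log k)^{O(1)}$ allows overhead $o(\sqrt k)$ under peeling.

\section{The exploration process}\label{Sexplore}

We work in the setting of Section~\ref{SSpre}, with an arbitrary $\mu$; now
$\cA$ consists of the non-empty subsets of $[k']$. Every set in the support of
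$\mu$ eventually occurs as a symbol, so $\P(T<\infty)$ is 0 or 1. We assume
that it is 1, since the lower bounds are otherwise trivial.

Let the symbols arrive at the times of a Poisson process $N(t)$ with rate 1.
The pairs (arrival time, symbol) form a Poisson process $\Pi$ on
$(0,\infty)\times\cA$ with intensity $\nu:=\mathrm dt\otimes\mu$. In other
words, each set $A$ has its own exponential clock with rate $\mu(\{A\})$.

For $S\subseteq[k']$, let $\overline S$ be the set obtained from $S$ by
peeling with the checks alone. Start with $S_0:=\overline\varnothing$. If
$S_{j-1}\ne[k']$, then step $j$ is as follows.
\begin{itemize}
\item[\textsf{D1}] Let $\cA_j:=\{A:|A\setminus S_{j-1}|=1\}$.
\item[\textsf{D2}] Let $(t_j,P_j)$ be the earliest point of $\Pi$ with
 $P_j\in\cA_j$. We call this symbol the $j$th \emph{pivot}.
\item[\textsf{D3}] Let $S_j:=\overline{S_{j-1}\cup P_j}$.
\end{itemize}
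The pivot exists, since $\mu(\cA_j)=0$ would make $S_{j-1}$ closed for all
time. Let $J$ be the number of steps. Each check decodes at most one variable,
so $J\ge k$. The times $t_j$ need not increase. Put
\[
 \tau_j:=\max_{i\le j}t_i,\qquad Q_j:=\bigcup_{i\le j}(0,t_i]\times\cA_i ,
\]
so that $Q_j$ is the region examined during the first $j$ steps. Let $\cF_j$
be generated by $(t_i,P_i)$, $i\le j$.

\begin{lemma}\label{Lexplore}
\leavevmode
\begin{enumerate}
\item[(i)] $T=N(\tau_J)$. In particular, $T\ge N(\tau_j)$ for $j\le k$.
\item[(ii)] The variables $\nu(Q_j\setminus Q_{j-1})$, $j\le k$, are
 independent and exponential with mean $1$.
\item[(iii)] Let $j\le k$. Given $\cF_j$, the variable $N(\tau_j)-j$ has the
 distribution $\Po(\tau_j-\nu(Q_j))$, and the symbols arriving after $\tau_j$
 are independent of it and of each other, with law $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
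The pivots decode every variable, and they have all arrived at time $\tau_J$.
If $t_i=\tau_J$, then the proper subset $S_{i-1}$ is closed with respect to
the checks and all symbols arriving before $t_i$. This proves (i).

We claim that the only points of $\Pi$ in $Q_j$ are the first $j$ pivots and
that, given $\cF_j$, the restriction of $\Pi$ to the complement of $Q_j$ is
Poisson with intensity $\nu$. Suppose this holds for $j-1$. The family $\cA_j$
is determined by $\cF_{j-1}$, and it contains no earlier pivot, since these are
subsets of $S_{j-1}$. Hence $(t_j,P_j)$ is the first point of the Poisson
process on $((0,\infty)\times\cA_j)\setminus Q_{j-1}$. The intensity of this
process up to time $t$ is continuous in $t$ and tends to infinity. Its value
at $t_j$, which is $\nu(Q_j\setminus Q_{j-1})$, is therefore exponential with
mean 1, given $\cF_{j-1}$. The strong Markov property at $t_j$, and the
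independence of $\Pi$ on disjoint sets, give the claim for $j$. This proves
(ii), and (iii) follows because $Q_j\subseteq(0,\tau_j]\times\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texact}]
There are no checks, so $J=k$ and $|S_j|=j$. By Lemma~\ref{Lexplore}(ii) we
may take $\xi_j=\nu(Q_j\setminus Q_{j-1})$ for $j\le k$.

Fix $j$ and $v\notin S_{j-1}$. For $i\le j$, let
$\cA_i^v:=\{A:A\setminus S_{i-1}=\{v\}\}$. These families increase with $i$,
and $\mu(\cA_i^v)=q_i$ by \eqref{qsym}. A set in $\cA_j^v$ contains $v$, so it
belongs to $\cA_i$ if and only if it belongs to $\cA_i^v$. Consequently, the
part of $Q_j$ that lies in $(0,\infty)\times\cA_j^v$ has measure
\[
 X_j':=\int_0^\infty\max\{q_i:i\le j,\ t_i\ge t\}\dd t ,
\]
where $\max\varnothing=0$. For the same reason, the corresponding part of
$Q_{j-1}$ has measure $X'_{j-1}$, with $X_0'=0$. Neither value depends on $v$,
and $\cA_j$ is the disjoint union of the $u_j$ families $\cA_j^v$. Hence
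$\xi_j=u_j(X_j'-X'_{j-1})$, and so $X_j'=X_j$.

The integral shows that $X_j\le q_j\tau_k$ for all $j$, with equality if
$t_j=\tau_k$. Therefore
\begin{equation}\label{tauR}
 \tau_k=R,\qquad T=N(R).
\end{equation}
Since $\nu(Q_k)=\Gamma_k$, Lemma~\ref{Lexplore}(iii) shows that $T-k$ is
$\Po(R-\Gamma_k)$ given $\cF_k$, and thus $\E T=\E R$. Finally,
$\P(\Po(\theta)\le m-k)=\P(\xi_{k+1}+\dots+\xi_{m+1}\ge\theta)$ for
$\theta\ge0$. Hence $\P(T\le m)=\P(R\le\Gamma_{m+1})$, which is \eqref{exact}.
\end{proof}

\section{Further preliminaries}

\subsection{Admissible vectors}\label{SSadm}
Call a non-zero vector $\Lambda=(\Lambda_j)_{j\le k}$ \emph{admissible} if
$\Lambda=\sum_dw_db_d$ with all $w_d\ge0$. Sums of admissible vectors are
admissible. Since $\sum_jb_d(j)=1$, we have
$\lambda:=\sum_j\Lambda_j=\sum_dw_d$. We associate with $\Lambda$ the LT code
with $\Omega_d=w_d/\lambda$. It has $q_j=\Lambda_j/\lambda$ and mean degree
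$k\Lambda_k/\lambda$.

The first example is Luby's ideal soliton distribution.

\begin{lemma}\label{Lsoliton}
The vector $(\ell_j)$ is admissible, with $w_1=1$ and $w_d=k/(d(d-1))$ for
$2\le d\le k$.
\end{lemma}

\begin{proof}
These weights give $\Lambda_1=1/k$ and, for $j<k$,
\[
 \Lambda_{j+1}-\Lambda_j
 =\sum_{d=2}^k\frac{k}{d(d-1)}\binom{j-1}{d-2}\Big/\binom kd
 =\frac1{k-1}\sum_{i=0}^{k-2}\binom{j-1}i\Big/\binom{k-2}i=\frac1{k-j}.
\]
Here the last sum is one more than the expected length of the initial run of
marked items in a random ordering of $k-2$ items, $j-1$ of them marked. It
therefore equals $(k-1)/(k-j)$.
\end{proof}

For the second example, include each variable in a set independently with
probability $p$, and discard the empty set. The largest element is $j$ with
probability $p(1-p)^{k-j}$, so this vector is admissible. Let
$s_*:=\lceil\log_2k\rceil$ and, for $0\le s\le s_*$, define
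\[
 I_s:=\{j\in[k]:2^{s-1}<u_j\le2^s\},\qquad G_s(j):=2(1-2^{-s-1})^{k-j}.
\]
The blocks $I_s$ partition $[k]$. Each $G_s$ is admissible, and
\begin{equation}\label{G}
 G_s(j)\ge1\ \text{ if }u_j\le2^s,\qquad G_s(j)\le2,\qquad
 \sum_jG_s(j)\le2^{s+2}.
\end{equation}

\subsection{A maximal inequality}
We have $\log\E e^{\theta(\xi_1-1)}\le\theta^2/(2(1-\theta))$ for
$0\le\theta<1$, and the bound $\theta^2/2$ holds for $\theta\le0$. Let
$0\le c_i\le b$ and $\sum_ic_i^2\le v$. Doob's inequality and the usual choice
of $\theta$ (see \cite[Section 2.4]{BLM}) give, for $x>0$,
\begin{equation}\label{maxineq}
\begin{gathered}
 \P\Bigl(\max_j\sum_{i\le j}c_i(\xi_i-1)\ge\sqrt{2vx}+bx\Bigr)\le e^{-x},\\
 \P\Bigl(\min_j\sum_{i\le j}c_i(\xi_i-1)\le-\sqrt{2vx}\Bigr)\le e^{-x}.
\end{gathered}
\end{equation}
The fluctuations of $W_j$ grow rapidly as $j$ approaches $k$, so we apply this
to each dyadic block separately.

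\begin{lemma}\label{Lblock}
Let $a_s(x):=2\sqrt{2^{-s}x}+2^{1-s}x$. For $0\le s\le s_*$ and $x>0$,
\[
 \P\Bigl(\max_{j\in I_s}W_j\ge a_s(x)\Bigr)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Use \eqref{maxineq} with $c_i=1/u_i$ for those $i$ with $u_i>2^{s-1}$. We may
take $b=v=2^{1-s}$.
\end{proof}

\section{The upper bound}\label{Supper}

Let $\delta\le1/2$, and put $x_s:=L+2+s_*-s$. Our code is the one associated
with
\begin{equation}\label{design}
 \Lambda_j:=\ell_j+\varphi_j,\qquad
 \varphi_j:=\sum_{s=0}^{s_*}a_s(x_s)\,G_s(j).
\end{equation}
In words, we add to the ideal soliton, for every $s$, about
$\sqrt{2^sx_s}+x_s$ symbols of degree about $2^{-s}k$, up to constant factors.

\begin{proof}[Proof of the upper bound in Theorem~\ref{Torder}]
By \eqref{G}, and because $\log^2k\le C\sqrt k$,
\begin{equation}\label{cost}
 0\le\lambda-k\le8\sum_{s=0}^{s_*}\bigl(\sqrt{2^sx_s}+x_s\bigr)
 \le C\bigl(\sqrt{kL}+L\log k\bigr).
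\end{equation}
The mean degree is at most $\Lambda_k\le\ell_k+2\sum_sa_s(x_0)\le C(L+\log k)$.

We have $\varphi_j\ge a_s(x_s)$ on $I_s$, and $\sum_se^{-x_s}\le\delta/2$. By
Lemma~\ref{Lblock}, with probability at least $1-\delta/2$ we have
$X_j\le\Lambda_j$ for all $j$. On this event $R\le\lambda$, so
$T\le N(\lambda)$ by \eqref{tauR}. Let $x:=\log(2/\delta)\le2L$. Bernstein's
inequality for the Poisson distribution gives
$\P(N(\lambda)>\lambda+\sqrt{2\lambda x}+x)\le\delta/2$. Since
$\sqrt{2\lambda x}\le\sqrt{2kx}+(\lambda-k)+x$, the result follows from
\eqref{cost}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Tmean}]
Use \eqref{design} with $L=1$, so that $\lambda\le k+C\sqrt k$. By
Theorem~\ref{Texact},
\[
 \E T=\E R\le\lambda\Bigl(1+\E\max_j\frac{(W_j-\varphi_j)_+}{\Lambda_j}\Bigr).
\]
It suffices to bound the last expectation by $Ck^{-1/2}$.

For $j>k/2$ we have $\Lambda_j\ge1/2$. For $x\ge1$ we have
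$a_s'(x)\le3\cdot2^{-s/2}$, so Lemma~\ref{Lblock} gives
\[
 \sum_s\E\max_{j\in I_s}(W_j-\varphi_j)_+
 \le\sum_s\int_{x_s}^\infty e^{-x}a_s'(x)\dd x
 \le3\sum_s2^{-s/2}e^{s-s_*}\le Ck^{-1/2}.
\]
For $j\le k/2$, the term $s=s_*$ shows that $\varphi_j\ge k^{-1/2}$. Hence
$(W_j-\varphi_j)_+\le k^{3/2}W_j^4$. Consider those $j\le k/2$ with
$2^{i-1}<j\le2^i$. For them $\Lambda_j\ge2^{i-1}/k$, and Doob's $L^4$
inequality gives $\E\max W_j^4\le C(2^i/k^2)^2$. They therefore contribute at
most $C2^ik^{-3/2}$. Summing over $i$ with $2^i\le k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cbec}]
Let $k:=\lfloor(1-p)n-C_1\sqrt{nL}\rfloor$, and take as columns of the
generator matrix $n$ symbols of the code \eqref{design}, designed for failure
probability $\delta/8$. By Hoeffding's inequality, at least
$(1-p)n-2\sqrt{nL}$ positions survive with probability at least $1-\delta/8$.
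If the absolute constant $C_1$ is large enough, then for large $n$ this many
symbols suffice in Theorem~\ref{Torder}. So the failure probability, averaged
over the matrix, is at most $\delta/4$. The expected number of ones is at most
$Cn\log n$. By Markov's inequality, some matrix has failure probability at most
$\delta$ and at most twice the expected number of ones. It has rank $k$,
since decoding sometimes succeeds.
\end{proof}

\section{The lower bound}\label{Slower}

In this section $\mu$ is arbitrary and $\delta\le1/2$.

\subsection{The square root term}
We stop the exploration of Section~\ref{Sexplore} halfway. The number of
symbols that have arrived by then is unlikely to be very close to $k$. If it
is too large, the overhead has already been incurred. If it is too small, more
symbols must arrive, and a fixed proportion of them fall inside the decoded
set and are wasted.

\begin{lemma}\label{Lpoisson}
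There is an absolute constant $c_1\in(0,1/6]$ such that the following holds
for large $k$. If $\log2\le L\le c_1k$ and $r:=\lceil c_1\sqrt{kL}\,\rceil$,
then, for every $\theta\ge0$ and every integer $a\in[k/2,k]$,
\[
 \P\bigl(|\Po(\theta)-a|\ge r\bigr)\ge\tfrac32\delta .
\]
\end{lemma}

\begin{proof}
For large $k$ we have $r\le2c_1\sqrt{kL}$ and $r\le k/8$. The Poisson
distribution is stochastically increasing in $\theta$, so the probability is
at least the smaller of $\P(\Po(a)\ge a+r)$ and $\P(\Po(a)\le a-r)$. For
integers $0\le i\le a/2$, Stirling's formula gives
$\P(\Po(a)=a\pm i)\ge ca^{-1/2}e^{-i^2/a}$. Summing over
$r\le i\le r+\sqrt a$, we obtain the lower bound $ce^{-4r^2/k}\ge ce^{-L/2}$.
This is at least $\frac32\delta$ when $L\ge L_0$, where $L_0$ is an absolute
constant that does not depend on $c_1$.

For $L<L_0$, use $\sup_\theta\P(\Po(\theta)=i)\le i^{-1/2}$ and $a-r\ge k/4$.
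This gives $\P(|\Po(\theta)-a|<r)\le4r/\sqrt k\le8c_1\sqrt{L_0}$, which is at
most $1/4$ if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpre}]
Assume $L\le c_1k$, and let $r$ be as in Lemma~\ref{Lpoisson}. Put
$j:=\lfloor k/2\rfloor$ and $N:=N(\tau_j)$. By Lemmas \ref{Lexplore}(iii) and
\ref{Lpoisson}, with $a=k-j$,
\begin{equation}\label{far}
 \P(|N-k|\ge r)\ge\tfrac32\delta .
\end{equation}

Write $f(S):=\mu\{A:A\subseteq S\}$, and let $\eta:=(2^{K+1}e)^{-3}$. Let
$\mathcal E$ be the event that some $S\subseteq[k']$ with $f(S)<\eta$ contains
at least $j$ of the symbols $A_1,\dots,A_k$. Since $j\ge k/3$, a union bound
over $S$ and over the indices of these symbols gives
\[
 \P(\mathcal E)\le2^{k'}2^k\eta^{j}\le e^{-k}\le\delta/10
\]
for large $k$. If $N\le k-r$, then the first $j$ pivots are among
$A_1,\dots,A_k$, and they are all contained in $S_j$. In that case
$f(S_j)\ge\eta$, unless $\mathcal E$ occurs.

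If $N\ge k+r$, then $T\ge k+r$ by Lemma~\ref{Lexplore}(i). Now condition on
$\cF_j$ and $N$, and suppose that $N\le k-r$ and $f(S_j)\ge\eta$. Let $H$ be
the number of the symbols $A_{N+1},\dots,A_{N+r}$ that are contained in $S_j$.
By Lemma~\ref{Lexplore}(iii), $H$ is binomial with parameters $r$ and
$f(S_j)$. Since $r\ge c_1\sqrt{k\log2}$, Chebyshev's inequality shows that
$H\ge\eta r/2$ with probability at least $9/10$ when $k$ is large.

None of these $H$ symbols is a pivot. Indeed, the first $j$ pivots arrived by
time $\tau_j$, and later pivots are not contained in $S_j$. Also
$N+r\le k\le T$, so the first $T$ symbols include these $H$ as well as all
$J\ge k$ pivots. Hence $T\ge k+H$. Combining the two cases with \eqref{far},
\[
 \P(T\ge k+\eta r/2)\ge\tfrac9{10}\bigl(\tfrac32\delta-\tfrac1{10}\delta\bigr)
 >\delta .
\]
The theorem follows with $c_K:=c_1\eta/3$.
\end{proof}

\subsection{The logarithmic term}
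We now return to codes without checks. The averaging over scales in the next
proof is borrowed from lower bounds for radio broadcasting \cite{ABLP}.

\begin{lemma}\label{Llog}
If $k$ is large and $\P(T>m)\le\delta\le1/2$, then $m-k\ge cL\log k-\sqrt k$.
\end{lemma}

\begin{proof}
Let $r:=m-k\ge0$, and let $u=2^b$ be the power of 2 with
$k^{1/4}\le u<2k^{1/4}$. Write $\pi(U):=\mu\{A:A\cap U\ne\varnothing\}$. We
first show that some set $U$ of size $u$ satisfies
\begin{equation}\label{U}
 m\pi(U)\le2r+\sqrt k .
\end{equation}
If $T\le m$, consider the set of the last $u$ variables to be decoded from
$A_1,\dots,A_m$. The $k-u$ symbols used for the other variables avoid this
set, so at most $r+u$ of the $m$ symbols meet it. If \eqref{U} fails for a set
$U$, then $r+u\le m\pi(U)/2$. By Chernoff's bound, the probability that at
most $r+u$ symbols meet $U$ is then at most $e^{-\sqrt k/8}$. So if \eqref{U}
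failed for all $U$, we would have $\P(T\le m)\le k^ue^{-\sqrt k/8}<1/2$, a
contradiction.

Fix $U$ satisfying \eqref{U}. Choose $s$ uniformly from $\{1,\dots,b\}$, and
form $V\subseteq U$ by keeping each element independently with probability
$2^{-s}$. Then $\P(V\ne\varnothing)\ge1/2$. If $|A\cap U|=a\ge1$, then
\[
 \P(|A\cap V|=1)=\frac1b\sum_{s=1}^ba2^{-s}(1-2^{-s})^{a-1}
 \le\frac2b\sum_{s=1}^ba2^{-s}e^{-a2^{-s}}\le\frac Cb .
\]
Hence there is a non-empty set $V$ with
$\gamma:=\mu\{A:|A\cap V|=1\}\le C\pi(U)/\log k$. In particular,
$\gamma\le1/2$ for large $k$. If no symbol meets $V$ in exactly one element,
then $[k]\setminus V$ is closed and decoding fails. Thus
$\delta\ge(1-\gamma)^m\ge e^{-2\gamma m}$, and \eqref{U} gives
$L\le C(r+\sqrt k)/\log k$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{Torder} and \ref{Tmean}]
Let $r:=m_*(k,\delta)-k$, and let $c_2$ be the constant $c_K$ for $K=1$. If
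$L\le c_2k$, then Theorem~\ref{Tpre} gives $r\ge c_2\sqrt{kL}$. In particular
$\sqrt k\le Cr$, so Lemma~\ref{Llog} gives $L\log k\le Cr$ as well. If
$L>c_2k$, then $\sqrt{kL}\le CL$ and $\sqrt k\le CL$, and Lemma~\ref{Llog}
alone suffices for large $k$. This proves Theorem~\ref{Torder}.
Theorem~\ref{Tmean} follows from Theorem~\ref{Tpre} with $\delta=1/2$, since
$T\ge k$.
\end{proof}

\section{The sharp constants}\label{Ssharp}

From now on we consider only LT codes. Given $m\ge k$, put $M:=m+1$,
$\zeta:=\Gamma_M/M-1$ and $Y_j:=MX_j/\Gamma_M$. Then
\begin{equation}\label{Y}
 Y_j-\ell_j=\frac{W_j-\ell_j\zeta}{1+\zeta},\qquad
 \P(T\le m)=\P(Y_j\le Mq_j\text{ for all }j),
\end{equation}
by \eqref{exact}. The law of $(Y_j)$ does not depend on the code. Define
\[
 Z_k(t):=\sqrt k\,(Y_j-\ell_j),\qquad h_k(t):=\sqrt k\,(Mq_j-\ell_j),
 \qquad\text{for }\frac{j-1}k\le t<\frac jk .
\]

\subsection{Limits and codes}

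\begin{lemma}\label{Llimit}
\leavevmode
\begin{enumerate}
\item[(i)] If\/ $\P(T>m)\le\delta$, then $\P(Z_k\le h_k)\ge1-\delta$, and
\[
 \int_0^1h_k(t)\dd t=\frac{M-k}{\sqrt k},\qquad
 h_k(t)\ge-\Bigl(\frac2{(1-\delta)(1-t)}\Bigr)^{1/2}.
\]
\item[(ii)] If $M/k\to1$, then $Z_k$ converges in distribution to $Z$,
 uniformly on compact subsets of $[0,1)$.
\item[(iii)] Suppose that $M/k\to1$, $j/k\to t\in(0,1)$, $L\to\infty$ and
 $L=o(k)$. Then, for fixed $y>0$,
\[
 \frac1L\log\P\bigl(Y_j-\ell_j>y\sqrt{L/k}\bigr)\to-\frac{y^2}{2\sigma(t)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_j=\sum_{i\le j}D_i/u_i$, where $D_i:=M\xi_i/\Gamma_M$.

(i) The first two claims follow from \eqref{Y} and $\sum_j\ell_j=k$. The
vector $(D_i/M)_{i\le M}$ is uniform on the simplex, so the $D_i$ have mean 1,
variance less than 1, and negative covariances. Hence $\E Y_j=\ell_j$ and
$\Var Y_j\le\sum_{i\le j}u_i^{-2}\le2/u_j$. Thus $Z_k(t)$ has mean zero and
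variance at most $2/(1-t)$. The last claim now follows from Chebyshev's
inequality, since $\P(Z_k(t)\le h_k(t))\ge1-\delta$.

(ii) We have $D_i-1=(\xi_i-1-\zeta)/(1+\zeta)$. By Donsker's theorem,
$k^{-1/2}\sum_{i\le tk}(D_i-1)$ converges in distribution to $B(t)-tB(1)$.
Summation by parts gives the claim.

(iii) The event in question is $\{\sum_{i\le M}c_i\xi_i>0\}$, where
\[
 c_i:=\frac{\mathbf 1\{i\le j\}}{u_i}-\frac{\ell_j+y\sqrt{L/k}}M
\]
and the first term is zero for $i>j$. Here $\sum_ic_i=-y\sqrt{L/k}$,
$\max_i|c_i|=O(1/k)$ and $k\sum_ic_i^2\to\sigma(t)^2>0$. The event is
therefore $\{\Xi>y\}$, where $\Xi:=\sqrt{k/L}\sum_ic_i(\xi_i-1)$. For each
fixed $\theta\in\mathbb R$ we have
$\theta\sqrt{kL}\max_i|c_i|\to0$, and hence
$L^{-1}\log\E e^{\theta L\Xi}\to\theta^2\sigma(t)^2/2$. The G\"artner--Ellis
theorem \cite[Theorem 2.3.6]{DZ} gives the result.
\end{proof}

The next lemma shows that, at the scale that matters, an LT code can follow
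any continuous boundary.

\begin{lemma}\label{Ldesign}
Fix $\eps>0$, $\eta\in(0,1/4)$ and a continuous function $g$ on $[0,1-\eta]$
with $g(0)\ge0$. Let $x=x(k)$ satisfy $1\le x=o(k/\log^2k)$. For large $k$
there are an LT code and an integer $m\ge k$ with
\begin{equation}\label{mcost}
 m\le k+\sqrt{kx}\,\Bigl(\Bigl(\int_0^{1-\eta}g(t)\dd t\Bigr)_+
 +5\eps+C\eta^{1/4}\Bigr)
\end{equation}
such that
\begin{equation}\label{mfail}
\begin{split}
 \P(T>m)\le{}&\P\bigl(Y_j-\ell_j>\sqrt{x/k}\,(g(j/k)+\eps)
 \text{ for some }j\le(1-\eta)k\bigr)\\
 &+C\eta e^{-x}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We first deal with $j>(1-\eta)k$. Let $\mathcal S$ be the set of those $s$ for
which $I_s$ contains such a $j$. For large $k$, every $s\in\mathcal S$
satisfies $2^s\le4\eta k$. In this proof, put $x_s:=x+s_*-s$.

By Lemma~\ref{Lblock} and \eqref{maxineq}, for any $M\ge k$, the following
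both hold with probability at least $1-2e^{-x_s}$:
\[
 \max_{j\in I_s}W_j\le a_s(x_s),\qquad \zeta\ge-\sqrt{2x_s/k}.
\]
For large $k$ the second inequality implies $\zeta\ge-1/2$. On $I_s$ we have
$\ell_j\le C\sqrt{2^{-s}k}$. So, by \eqref{Y}, these inequalities give
\begin{equation}\label{tail}
 Y_j-\ell_j\le C_0\,a_s(x_s),\qquad j\in I_s,
\end{equation}
with an absolute constant $C_0$. Since $s_*-s\ge\log_2(1/(4\eta))$ for
$s\in\mathcal S$, the probability that \eqref{tail} fails for some
$s\in\mathcal S$ is at most $C\eta e^{-x}$. Let
$\psi:=C_0\sum_{s\in\mathcal S}a_s(x_s)G_s$. By \eqref{G},
\begin{equation}\label{psicost}
 \sum_j\psi_j\le C\sum_{s\in\mathcal S}\bigl(\sqrt{2^sx_s}+x_s\bigr)
 \le C\eta^{1/4}\sqrt{kx}+C(x+\log k)\log k ,
\end{equation}
and the last term is $o(\sqrt{kx})$.

Next, choose a continuous function $\tilde g$ on $[0,1]$ such that
$\tilde g\ge g$ on $[0,1-\eta]$, $\tilde g\ge0$ on $[1-\eta,1]$ and
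$\int_0^1\tilde g\le\int_0^{1-\eta}g+\eps$. By Weierstrass's theorem there is
a polynomial $F(t)=\sum_{d=1}^{d_0}f_dt^{d-1}$ with
$\tilde g+2\eps\le F\le\tilde g+3\eps$ on $[0,1]$. Note that $f_1=F(0)>0$.
Define
\[
 \Lambda_j:=\ell_j+\sqrt{kx}\sum_{d=1}^{d_0}\frac{f_d}d\,b_d(j)+\psi_j .
\]
Some $f_d$ with $d\ge2$ may be negative. However, by Lemma~\ref{Lsoliton},
$b_d$ has weight $k/(d(d-1))$ in $(\ell_j)$, and $\sqrt{kx}=o(k)$. Thus
$\Lambda$ is admissible for large $k$. Its total is
$\lambda=k+\sqrt{kx}\int_0^1F+\sum_j\psi_j$. Take the associated code and
$m:=\max\{k,\lceil\lambda\rceil\}$. Then \eqref{mcost} follows from
\eqref{psicost}, and $Mq_j\ge\Lambda_j$ for all $j$.

For fixed $d$ we have $kb_d(j)/d=(j/k)^{d-1}+O(1/k)$, uniformly in $j$. Hence,
for large $k$,
\[
 \Lambda_j-\ell_j\ge\sqrt{x/k}\,\bigl(\tilde g(j/k)+\eps\bigr)+\psi_j .
\]
This is at least $\sqrt{x/k}\,(g(j/k)+\eps)$ when $j\le(1-\eta)k$. When
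$j>(1-\eta)k$ and $j\in I_s$, it is at least $C_0a_s(x_s)$. Now \eqref{mfail}
follows from \eqref{Y} and \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{Tfixed}}

The stochastic integral in \eqref{Z} is a Brownian motion evaluated at time
$t/(1-t)$. The law of the iterated logarithm and the stochastic Fubini theorem
therefore show that, almost surely,
\begin{equation}\label{Zfacts}
 \lim_{t\uparrow1}(1-t)^{3/4}Z(t)=0,\qquad\int_0^1Z(t)\dd t=0 .
\end{equation}

\begin{lemma}\label{Lbeta}
The function $\beta$ is finite, positive and continuous on $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{Zfacts}, a large multiple of $(1-t)^{-3/4}$ is allowed in
\eqref{beta}, so $\beta(\delta)<\infty$. On the event $\{Z\le h\}$ we have
\[
 0\le\int_0^{1/2}(h-Z)\le\int_0^1(h-Z)=\int_0^1h .
\]
Since $\int_0^{1/2}Z$ is a non-degenerate normal variable, every allowed $h$
satisfies $1-\delta\le C\int_0^1h$. Thus $\beta(\delta)>0$.

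Gaussian measures are log-concave \cite{Borell}, so for $0<\theta<1$,
\[
 \P\bigl(Z\le\theta h+(1-\theta)h'\bigr)
 \ge\P(Z\le h)^\theta\,\P(Z\le h')^{1-\theta}.
\]
Hence $y\mapsto\beta(1-e^{-y})$ is convex on $(0,\infty)$. Being finite, it is
continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfixed}]
\emph{Lower bound.} Let $m=\mLT(k,\delta)$, and use a code that attains it. By
Theorem~\ref{Torder}, $m-k=O(\sqrt k)$. Fix $0<\eps<(1-\delta)/2$. For
$\eta>0$, define $h:=h_k+\eps$ on $[0,1-\eta]$ and $h(t):=(1-t)^{-3/4}$ on
$(1-\eta,1)$. By \eqref{Zfacts} and Lemma~\ref{Llimit}(i), we can fix $\eta$,
independently of $k$, so small that
\[
 \P\bigl(Z\le h\text{ on }(1-\eta,1)\bigr)\ge1-\eps,\qquad
 \int_0^1h\le\frac{M-k}{\sqrt k}+2\eps .
\]
By Lemma~\ref{Llimit}(ii), for large $k$ we can couple $Z_k$ and $Z$ so that
$|Z_k-Z|\le\eps$ on $[0,1-\eta]$ with probability at least $1-\eps$. Then
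$\P(Z\le h)\ge1-\delta-2\eps$, and so
$\beta(\delta+2\eps)\le(M-k)/\sqrt k+2\eps$. Let $k\to\infty$ and then
$\eps\to0$, using Lemma~\ref{Lbeta}.

\emph{Upper bound.} Fix $0<\eps<\delta/3$, and choose $h$ with
$\P(Z\le h)\ge1-\delta+3\eps$ and $\int_0^1h\le\beta(\delta-3\eps)+\eps$.
Choose $\eta$ so small that $\int_{1-\eta}^1|h|\le\eps$ and the quantities
$C\eta^{1/4}$ and $C\eta$ in Lemma~\ref{Ldesign} are at most $\eps$. There is
a compact set $\mathcal K\subset C[0,1-\eta]$, consisting of functions that
vanish at 0, which contains $Z$ with probability at least $1-\eps$. Let
\[
 g(t):=\sup\{z(t):z\in\mathcal K,\ z\le h\text{ on }[0,1-\eta]\}.
\]
This family of functions is non-empty, bounded and equicontinuous, so $g$ is
continuous. Moreover $g(0)=0$, $g\le h$, and
$\P(Z\le g\text{ on }[0,1-\eta])\ge1-\delta+2\eps$.

Apply Lemma~\ref{Ldesign} with $x=1$. By Lemma~\ref{Llimit}(ii), the upper
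limit of the first probability on the right of \eqref{mfail} is at most
$\P(\sup_{t\le1-\eta}(Z-g)\ge\eps)\le\delta-2\eps$. Hence $\P(T>m)\le\delta$
for large $k$, while $m\le k+(\beta(\delta-3\eps)+8\eps)\sqrt k$. Let
$\eps\to0$, using Lemma~\ref{Lbeta} again.
\end{proof}

\subsection{Proof of Theorem~\ref{Tmod}}

\begin{proof}[Proof of the lower bound]
Let $m=\mLT(k,\delta)$, and use a code that attains it. By
Theorem~\ref{Torder}, $M/k\to1$. Fix $t\in(0,1)$ and $0<y<\sqrt2\sigma(t)$. By
Lemma~\ref{Llimit}(iii), $\P(Z_k(t)>y\sqrt L)>\delta$ for large $k$, and this
forces $h_k(t)>y\sqrt L$. Thus $\liminf h_k(t)/\sqrt L\ge\sqrt2\sigma(t)$.
Lemma~\ref{Llimit}(i) provides an integrable lower bound for the functions
$h_k/\sqrt L$, so Fatou's lemma gives
\[
 \liminf\frac{M-k}{\sqrt{kL}}=\liminf\int_0^1\frac{h_k(t)}{\sqrt L}\dd t
 \ge\sqrt2\,\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
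Fix $\eps>0$ and a small $\eta>0$ with $C\eta\le1/2$ in \eqref{mfail}. Apply
Lemma~\ref{Ldesign} with $x=L$ and $g=\sqrt2\sigma$. It suffices to show that
the first probability on the right of \eqref{mfail} is $o(e^{-L})$. We then
have $\P(T>m)\le\delta$ for large $k$, and the result follows from
\eqref{mcost} on letting $\eps,\eta\to0$.

Take a fixed grid $0=\theta_0<\dots<\theta_p=1-\eta$ with mesh $\gamma$. Let
$j_i:=\lfloor\theta_ik\rfloor$, and put $Y_0=W_0=\ell_0=0$. By
Lemma~\ref{Llimit}(iii), with probability $1-o(e^{-L})$,
\begin{equation}\label{grid}
 Y_{j_i}-\ell_{j_i}\le\sqrt{L/k}\,\bigl(g(\theta_i)+\eps/3\bigr)
 \qquad\text{for all }i\le p .
\end{equation}
Below, $C_\eta$ depends only on $\eta$. For $j\le(1-\eta)k$ we have
$1/u_j\le1/(\eta k)$. Apply \eqref{maxineq} with $x=2L$, to $\zeta$ and to each
interval of the grid. With probability $1-O(e^{-2L})$, we get
$|\zeta|\le C\sqrt{L/k}$ and
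\[
 |W_j-W_{j_i}|\le C_\eta\bigl(\sqrt{\gamma L/k}+L/k\bigr),
 \qquad j_i\le j\le j_{i+1},\quad i<p .
\]
In the same range, $\ell_j-\ell_{j_i}\le C_\eta\gamma$. By \eqref{Y}, on this
event,
\[
 \bigl|(Y_j-\ell_j)-(Y_{j_i}-\ell_{j_i})\bigr|
 \le C_\eta\bigl(\sqrt\gamma+o(1)\bigr)\sqrt{L/k}.
\]
Choose $\gamma$ so small that, for large $k$, this is at most
$(\eps/3)\sqrt{L/k}$ and $|g(j/k)-g(\theta_i)|\le\eps/3$ for
$j_i\le j\le j_{i+1}$. Together with \eqref{grid}, this shows that the event
in \eqref{mfail} has probability $o(e^{-L})$.
\end{proof}

\end{document}
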